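\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[itemize]{label=--}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\slab}{\mathrm{S}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\alg}{\texttt{Slabeling}}
\DeclareMathOperator{\conv}{conv}
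\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of optimal stratification learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a sample from a mixture of immersed $\cC^2$ manifolds, the \alg{}
algorithm of Aamari and Berenfeld finds the dimensions present, clusters the
data accordingly, and estimates each layer and its tangent spaces at the minimax
rates. We give a short and self-contained proof of all these guarantees, for the
same model, algorithm and tuning. The proof takes place in one fixed atlas of
graphs. One covering bound handles all interactions between different
dimensions, one inequality between tilt and volume gives all the angle bounds,
and binomial tails replace Vapnik--Chervonenkis theory.
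\end{abstract}

\section{Introduction}

\subsection{Context}

\paragraph*{Mixed dimensions}
Manifold estimation usually deals with a single embedded submanifold whose reach
is bounded below. Data produced by several mechanisms call for a larger model,
in which pieces of different dimensions may cross, touch or contain one another.
Aamari and Berenfeld~\cite{AB} proved that such a model can be learned with no
loss in the rates, provided that curvature and volume are bounded.

\paragraph*{Learning by counting in slabs}
Their algorithm visits the dimensions in increasing order. At dimension $d$, it
keeps each small $d$-simplex of data points whose surrounding slab, of width $h$
and thickness of order $h^2$, contains many observations. It then deletes the
points lying near these simplices. The procedure is simple, but its analysis
in~\cite{AB} is long. The purpose of this note is to simplify that analysis.

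\subsection{Contribution}

\subsubsection*{Informal results}

Consider $n$ points drawn on layers $M_1,\dots,M_K\subset\R^D$ of dimensions
$d_1<\dots<d_K$. We reprove the five main statements
\cite[Theorems~4.2--4.6]{AB} in full. With high probability, \alg{} returns $K$
and the $d_k$ exactly, and it can mislabel only points that lie very close to a
lower layer (Theorems~\ref{thm:structure} and~\ref{thm:cluster}). It recovers
$M_k$ up to distance $O((\log n/n)^{2/d_k})$ and its tangent spaces up to angle
$O((\log n/n)^{1/d_k})$ (Theorem~\ref{thm:estimation}).

\subsubsection*{What becomes simpler}

We keep the induction on the dimension from~\cite{AB}, and change what goes
into it.
\begin{itemize}
\item \textit{(One atlas)}
The original proof uses exponential maps, controlled through Jacobi fields and
the theorems of Rauch, Klingenberg and Fenchel. It then counts the sheets that
cross each small ambient ball, using Brouwer's theorem. We cover each layer once
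by boundedly many graphs (Lemma~\ref{lem:atlas}). From then on, curvature enters
only through Taylor's formula.

\item \textit{(One covering bound)}
A slab of too low a dimension, the trace of a lower layer on a small patch, and
the region where labels can be wrong are all tubes around Lipschitz images.
Covering them by round balls is precise enough in all three cases
(Lemma~\ref{lem:tube}). No principal angles or coverings by slabs are needed.

\item \textit{(One inscribed ball)}
The longest step of the induction in~\cite{AB} builds an accepted simplex near a
given point. It involves a Neumann series, Gershgorin's theorem, a perturbation
bound for projectors and a lower bound on volumes in slabs: the simplex is first
shown to be well aligned, and from this its slab is shown to have large mass.
We argue in the opposite order. In a chart, the simplex contains a ball, and by
convexity the image of this ball lies in the slab (Lemma~\ref{lem:simplex}).
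Alignment then follows from the inequality that is needed anyway to reject bad
simplices (Lemma~\ref{lem:tilt}).

\item \textit{(No empirical processes)}
The algorithm inspects only $O(n^D)$ slabs, each determined by at most $D$
observations, and the regions it erases lie in deterministic tubes. Hence every
count that matters is binomial (Lemma~\ref{lem:event}). This removes the bound
on the VC dimension of slabs and the relative deviation inequalities.
\end{itemize}

\subsection{Related works}

\paragraph*{Manifolds, clutter and strata}
The rates above are optimal already for one embedded
manifold~\cite{KZ,AL19}. Counting points in thin anisotropic regions was used
to detect filaments in~\cite{ADH}, and to estimate a manifold in clutter
in~\cite{GPVW,AL18}. Unions of small simplices were studied under a reach
condition in~\cite{Divol}. More recently, \cite{MTL} learns distributions and
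dimensions on stratified spaces by generative methods, assuming embedded strata
that meet transversally. We know of no proof of the results of~\cite{AB} other
than the original one.

\paragraph*{Origin of the tools}
Besides the model, the algorithm and the statements, we take from~\cite{AB} the
invariant~\eqref{eq:invariant}, the idea of picking sample points near the
vertices of a fixed simplex, and the reduction of clustering to the mass of
tubes. Lemmas~\ref{lem:tilt} and~\ref{lem:heavy} are chart versions of their
principle that a massive slab is nearly tangent. Graph atlases for immersions
are due to Langer~\cite{Langer}; see~\cite[Section~2]{Breuning} for all
dimensions. We prove the case that we need. Conditioning on the points that
define a set is the classical argument of sample compression~\cite{FW}.
Lemma~\ref{lem:simplex} uses the standard error bound for linear
interpolation (see~\cite{Waldron}) and a half-space argument similar to one
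in~\cite[Section~3]{Divol}.

\section{Geometric and statistical model}

\subsection{Immersed manifolds}

Let $\Psi:\bbM\to\R^D$ be a $\cC^2$ immersion of a compact $d$-manifold without
boundary, not necessarily connected, and equip $\bbM$ with the induced metric.
The set $M=\Psi(\bbM)$ is an \emph{immersed manifold}. For $p\in\bbM$, write
$T_p:=\im\dd\Psi(p)$, and let $\II_p$ be the second fundamental form. We call
$(\Psi(p),T_p)$ a \emph{tangent pair} of $M$. All norms are Euclidean or
operator norms.

\begin{lemma}\label{lem:wellposed}
The set $\{(\Psi(p),T_p,\|\II_p\|) : p\in\bbM\}$ depends only on $M$.
\end{lemma}

See Section~\ref{sec:atlas} for the proof. Thus the tangent pairs and the
curvature $\kappa(M):=\max_p\|\II_p\|$ are well defined. Let $\mathbb{V}(M)$ be
the infimum of the volume of $\bbM$ over all immersions with image $M$.

\subsection{Mixtures and sampling}

Fix positive numbers $\alpha_{\min}$, $\kappa_{\max}$, $a_{\min}\leq a_{\max}$,
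and $\nu_{\max}\geq1$. Let $\cH^d$ denote Hausdorff measure.

\begin{definition}[The model of~\cite{AB}]
The class $\bar{\mathcal P}$ consists of the mixtures
$P=\sum_{k=1}^K\alpha_kP_k$ with weights $\alpha_k\geq\alpha_{\min}$ such that,
for some integers $1\leq d_1<\dots<d_K\leq D-1$:
\begin{itemize}
\item the support of $P_k$ is a $d_k$-dimensional immersed manifold $M_k$ with
$\kappa(M_k)\leq\kappa_{\max}$ and
$\mathbb{V}(M_k)\leq\nu_{\max}\kappa_{\max}^{-d_k}$;
\item $P_k$ has a density with respect to $\cH^{d_k}$ on $M_k$, with values in
$[a_{\min}\kappa_{\max}^{d_k},a_{\max}\kappa_{\max}^{d_k}]$.
\end{itemize}
\end{definition}

Let $(X_i,L_i)_{i\leq n}$ be i.i.d., where $L_i=k$ with probability $\alpha_k$
and $X_i$ has law $P_{L_i}$ given $L_i$. Only $\cX_n:=\{X_1,\dots,X_n\}$ is
observed. Put $\cX_{k,n}:=\{X_i : L_i=k\}$ and $N_k:=\#\cX_{k,n}$. Discarding a
null event, we assume that the $X_i$ are distinct and that $X_i\in M_{L_i}$.

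\section{The \alg{} algorithm}

Write $A^\lambda:=\{x:\dist(x,A)\leq\lambda\}$, and let $\pi_T$ be the
orthogonal projection onto a linear subspace $T$. The \emph{slab} with center
$z$, direction $T$ and width $h$ is
\[
\slab_T(z,h):=\{x\in\R^D : \|\pi_T(x-z)\|\leq h,\
\|\pi_{T^\perp}(x-z)\|\leq\kappa_{\max}h^2\}.
\]
The algorithm takes widths $h_1,\dots,h_{D-1}$ and a threshold $m$. For a tuple
$\by=(y_0,\dots,y_d)$, let $\bar\by$ be its barycenter, $T(\by)$ the direction
of its affine hull, and $\rad(\by)$ the least radius of a ball containing it.
Put $\slab(\by):=\slab_{T(\by)}(\bar\by,h_d)$. Starting from
$\wt\cX^{(1)}:=\cX_n$, do the following for $d=1,\dots,D-1$.
\begin{enumerate}
\item \emph{Accept.} Let $\cU^{(d)}$ be the set of $(d+1)$-tuples $\by$ of
distinct points of $\wt\cX^{(d)}$ such that $\rad(\by)\leq h_d$ and
$\#(\wt\cX^{(d)}\cap\slab(\by))\geq m$.
\item \emph{Label.} Let $\wh\cX^{(d)}$ be the set of points of $\wt\cX^{(d)}$
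within distance $\kappa_{\max}h_d^2/4$ of
$\wh M^{(d)}:=\bigcup_{\by\in\cU^{(d)}}\conv(\by)$. These points get the label
$\wh d(\cdot):=d$.
\item \emph{Erase.} Set $\wt\cX^{(d+1)}:=\wt\cX^{(d)}\setminus\wh\cX^{(d)}$.
\end{enumerate}
Let $\wh d_1<\dots<\wh d_{\wh K}$ be the values of $d$ with
$\cU^{(d)}\neq\emptyset$. The estimators are $\wh M_k:=\wh M^{(\wh d_k)}$ and
$\wh\cX_{k,n}:=\wh\cX^{(\wh d_k)}$, with $\wh\cX_{k,n}:=\emptyset$ for
$k>\wh K$. The \emph{tangent pairs} of $\wh M^{(d)}$ are the pairs $(y,T(\by))$
with $\by\in\cU^{(d)}$ and $y\in\conv(\by)$.

\section{Optimal stratification learning}

The symbols $c_d,C_d,C_D$ denote positive constants that depend only on their
index and may change between occurrences.

\subsection{Loss functions}

Sets are compared in the Hausdorff distance $\dd_{\mathrm H}$, and subspaces by
$\angle(T,T'):=\|\pi_T-\pi_{T'}\|$. Two pairs $(x,T)$ and $(x',T')$ are
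\emph{$(\Delta,\varepsilon)$-close} if $\|x-x'\|\leq\Delta$ and
$\angle(T,T')\leq\varepsilon$. The loss $\angle_\Delta(T\wh M_k,TM_k)$ is the
infimum of the $\varepsilon$ such that every tangent pair of either set is
$(\Delta,\varepsilon)$-close to a tangent pair of the other. When all directions
have dimension $d_k$, as will be the case, this is the loss used in~\cite{AB}.
Indeed, a $d_k$-dimensional subspace contained in a finite union of such
subspaces is one of them.

\subsection{Parameter settings}

Fix $q>0$ and positive constants $\sigma,\gamma,\Upsilon$ with
\begin{equation}\label{eq:conditions}
\sigma\gamma\geq D+q+2,\qquad \Upsilon\geq D^{D/2}\sigma/\alpha_{\min}.
\end{equation}
As in~\cite{AB}, the algorithm is run with
\begin{equation}\label{eq:parameters}
h_d:=\frac{48(d+1)}{\kappa_{\max}}
\Big(\frac{\Upsilon\gamma\log n}{a_{\min}\,n}\Big)^{1/d},
\qquad m:=\sigma\gamma\log n .
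\end{equation}
The errors in position and in direction on layer $k$ will be
\begin{equation}\label{eq:errors}
\lambda_k:=\xi_{d_k}\Lambda\kappa_{\max}h_{d_k}^2,\qquad
\varepsilon_k:=\xi_{d_k}\Lambda\kappa_{\max}h_{d_k},\qquad\text{where}\quad
\Lambda:=\frac{\Upsilon\nu_{\max}a_{\max}}{\sigma a_{\min}}\geq1 .
\end{equation}
Here $\xi_d$ depends only on $d$, and is fixed at the end of
Section~\ref{sec:geometry}.

\subsection{Main results}

In the three theorems, $P\in\bar{\mathcal P}$, the parameters
satisfy~\eqref{eq:conditions}--\eqref{eq:parameters}, and $n$ exceeds a
threshold that depends only on $D$, $q$, $\sigma$, $\gamma$, $\Upsilon$ and the
parameters of $\bar{\mathcal P}$.

\paragraph*{Identification}
The first two results concern the discrete part of the output.

\begin{theorem}[Structure and local dimension]\label{thm:structure}
With probability at least $1-n^{-q-1}$, we have $\wh K=K$ and $\wh d_k=d_k$ for
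all $k$, every sample point is labeled, and
\[
\min\{d_k : \dist(X_i,M_k)\leq\lambda_k\}\leq\wh d(X_i)\leq d_{L_i}
\qquad\text{for all } i\leq n .
\]
\end{theorem}

\begin{theorem}[Clustering]\label{thm:cluster}
For all $k\leq K$,
\[
\E\bigg[\frac{\#(\wh\cX_{k,n}\triangle\cX_{k,n})}{N_k\vee1}\bigg]
\leq C_D\frac{a_{\max}\nu_{\max}^2}{\alpha_{\min}}
\Big((\kappa_{\max}\lambda_{k-1})^{d_k-d_{k-1}}
+(\kappa_{\max}\lambda_k)^{d_{k+1}-d_k}\Big)+n^{-q},
\]
where the first power is omitted if $k=1$ and the second if $k=K$.
\end{theorem}

\paragraph*{Estimation}
The third result concerns the simplices themselves.

\begin{theorem}[Layers and tangent spaces]\label{thm:estimation}
On the event of Theorem~\ref{thm:structure}, for all $k\leq K$,
\[
\dd_{\mathrm H}(M_k,\wh M_k)\leq\lambda_k
\qquad\text{and}\qquad
\angle_{\lambda_k}(T\wh M_k,TM_k)\leq\varepsilon_k .
\]
\end{theorem}

\begin{rem}[Comparison with the original statements]
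The tuning of~\cite[Lemma~C.2]{AB} is
\[
4D\leq\sigma\leq\sigma^*,\qquad
\alpha_{\min}\gamma\geq(800D^2\log D)\vee(56q/3),\qquad
\Upsilon\geq\Upsilon^*\nu_{\max}/\alpha_{\min},
\]
for some $\sigma^*,\Upsilon^*$ depending on $D$. Whatever $\sigma^*$ is, this
implies~\eqref{eq:conditions} once $\Upsilon^*\geq D^{D/2}\sigma^*$. Moreover,
\[
\lambda_k=C_{d_k}\frac{\Upsilon\nu_{\max}a_{\max}}{\sigma a_{\min}\kappa_{\max}}
\Big(\frac{\Upsilon\gamma\log n}{a_{\min}\,n}\Big)^{2/d_k},\qquad
\varepsilon_k=C_{d_k}\frac{\Upsilon\nu_{\max}a_{\max}}{\sigma a_{\min}}
\Big(\frac{\Upsilon\gamma\log n}{a_{\min}\,n}\Big)^{1/d_k}.
\]
These are the bounds of~\cite{AB} with an extra factor $1/\sigma\leq1$, and the
failure probability allowed there is $6Kn^{-q}$. So the theorems above contain
\cite[Theorems~4.2--4.6]{AB}, including the dependence of the constants on the
parameters.
\end{rem}

\section{Discussion}

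Condition~\eqref{eq:conditions} does not involve $\nu_{\max}$, so the algorithm
can be tuned without knowing a volume bound. It still needs $\kappa_{\max}$,
$a_{\min}$ and $\alpha_{\min}$, and we do not address their choice from data.
Nor do we try to optimize the threshold on $n$. The geometry of the layers
enters the proofs only through Lemma~\ref{lem:atlas}, which may help in
extending them to other models.

\appendix

\section{Geometry of immersed manifolds and slabs}\label{sec:geometry}

Multiplying the data by $\kappa_{\max}$ commutes with the algorithm and leaves
the other model parameters unchanged. \emph{We therefore assume
$\kappa_{\max}=1$.} The notations $O$, $o$, $\asymp$ and ``$n$ large'' are
uniform over $\bar{\mathcal P}$ and over all charts, points and slabs
considered. We write $|A|$ for Lebesgue measure and $\ball(v,r)$ for closed
Euclidean balls. By~\eqref{eq:parameters},
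\begin{equation}\label{eq:scale}
m/n=c_d\,\sigma a_{\min}h_d^d/\Upsilon\asymp h_d^d .
\end{equation}

\subsection{An atlas of graphs}\label{sec:atlas}

\begin{proof}[Proof of Lemma~\ref{lem:wellposed}]
Let $\Psi':\bbM'\to\R^D$ have the same image. Both $\bbM$ and $\bbM'$ have the
Hausdorff dimension of $M$. Cover $\bbM'$ by finitely many compact sets $F_j$,
each inside an open set $U_j$ that $\Psi'$ embeds. The closed sets
$\Psi^{-1}(\Psi'(F_j))$ form a finite cover of $\bbM$, so the union of their
interiors is dense. If $p$ is in the $j$-th interior, then $\Psi$ embeds a
neighborhood of $p$ as an open subset of the submanifold $\Psi'(U_j)$. Hence
$(\Psi(p),T_p,\|\II_p\|)$ is also a triple of $\Psi'$. By continuity and
compactness of $\bbM'$, this extends to all $p$. Now exchange $\Psi$ and
$\Psi'$.
\end{proof}

\begin{lemma}[Atlas]\label{lem:atlas}
Let $d=d_k$ and $B:=\{u\in\R^d:\|u\|<1/8\}$. There is a family $\cA_k$ of at
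most $C_d\nu_{\max}$ maps $\varphi:B\to M_k$ of class $\cC^2$, called
\emph{charts}, such that
\[
\|u-v\|\leq\|\varphi(u)-\varphi(v)\|\leq2\|u-v\|
\quad\text{and}\quad\|\dd^2\varphi(u)\|\leq2\qquad(u,v\in B).
\]
Every $(\varphi(v),\im\dd\varphi(v))$ is a tangent pair of $M_k$, and every
tangent pair has this form for some $\varphi\in\cA_k$ and $v\in\frac12B$.
\end{lemma}

\begin{proof}
Take an immersion $\Psi:\bbM\to\R^D$ with image $M_k$ and volume at most
$2\nu_{\max}$. Write $\pi_p:=\pi_{T_p}$, and let $\dd_\bbM$ be the length
distance (infinite between components). Differentiating $\pi_p^2=\pi_p$ shows
that the derivative of $\pi_p$ in a unit direction $e$ is $\Gamma+\Gamma^\top$,
where $\Gamma:=\II_p(e,\pi_p\,\cdot)$. As $\Gamma$ sends $T_p$ into $T_p^\perp$
and vanishes on $T_p^\perp$, this derivative has norm $\|\Gamma\|\leq1$. Hence
\begin{equation}\label{eq:gauss}
\|\pi_p-\pi_{p'}\|\leq\dd_\bbM(p,p').
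\end{equation}

\emph{One chart.} Fix $p$, identify $T_p$ with $\R^d$, and consider the
$1$-Lipschitz map $F:=\pi_p(\Psi-\Psi(p))$. By~\eqref{eq:gauss},
$\|\dd F(w)\|\geq\frac45\|w\|$ on $U:=\{\dd_\bbM(p,\cdot)<1/5\}$, so $F$ is a
local diffeomorphism there. For $u\in B$, follow the $\cC^1$ vector field
$(\dd F)^{-1}u$ from $p$. Its speed is at most $\frac54\|u\|<\frac5{32}$, so the
trajectory stays in a compact subset of $U$ up to time $1$. Its endpoint
$\psi(u)$ depends continuously on $u$ and satisfies $F(\psi(u))=u$. Thus $\psi$
is locally an inverse of $F$, so it is $\cC^2$ with $\|\dd\psi\|\leq5/4$.

Set $\varphi:=\Psi\circ\psi$. It is $\frac54$-Lipschitz and
$\pi_p(\varphi(u)-\Psi(p))=u$, which gives the distance bounds. The same
identity shows that $w:=\dd^2\varphi(u)[a,b]$ is orthogonal to $T_p$. The
component of $w$ normal to $T_{\psi(u)}$ is
$\II_{\psi(u)}(\dd\psi(u)a,\dd\psi(u)b)$. For unit vectors $a,b$,
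\eqref{eq:gauss} therefore gives $\|w\|\leq(5/4)^2+\|w\|/5$, whence
$\|w\|\leq2$.

\emph{Covering.} If $c$ is a path from $p$ of length less than $1/16$, then
$F\circ c$ stays in $\frac12B$. Moreover $c=\psi\circ F\circ c$, since the set
of times where they agree is nonempty, closed, and open by local injectivity of
$F$. So $\psi(\frac12B)$ contains $\{\dd_\bbM(p,\cdot)<1/16\}$. It thus suffices
to let $p$ range over a maximal set of points at mutual distances at least
$1/16$. The open balls of radius $1/32$ around such points are disjoint. Each
contains the corresponding $\psi(\frac15B)$, whose volume is at least
$|\frac15B|$ because $F$ is $1$-Lipschitz. So there are at most
$2\nu_{\max}/|\frac15B|$ points.
\end{proof}

For a chart $\varphi\in\cA_k$ and $d=d_k$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\|\varphi(u)-\varphi(v)-\dd\varphi(v)(u-v)\|\leq\|u-v\|^2 .
\end{equation}
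Also $|A|\leq\cH^d(\varphi(A))\leq2^d|A|$ for Borel $A\subset B$. Hence, for
such $A$ and for Borel $E\subset\R^D$,
\begin{equation}\label{eq:mass}
P_k(\varphi(A))\geq a_{\min}|A|,\qquad
P_k(E)\leq C_d\,\nu_{\max}a_{\max}
\max_{\varphi\in\cA_k}\big|\varphi^{-1}(E)\cap\tfrac12B\big| .
\end{equation}

\subsection{Two volume estimates}

\begin{lemma}[Tubes]\label{lem:tube}
Let $0\leq s\leq D$ and $0<\lambda\leq R$. If $A\subset\R^s$ has diameter at
most $R$ and $f:A\to\R^D$ is $2$-Lipschitz, then
$P_k(f(A)^\lambda)\leq C_D\,\nu_{\max}a_{\max}R^s\lambda^{d_k-s}$.
\end{lemma}

\begin{proof}
Cut $A$ into at most $C_D(R/\lambda)^s$ pieces $A'$ of diameter at most
$\lambda$. Each $f(A')^\lambda$ has diameter at most $4\lambda$, and so does its
preimage under any chart. This preimage has measure at most $(4\lambda)^{d_k}$.
Apply~\eqref{eq:mass} and sum over the pieces.
\end{proof}

Let $\varphi$ be a chart of a $d$-dimensional layer, and $T$ a subspace with
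$\dim T\leq d$. The \emph{tilt} at $v\in B$ is
$\theta_T(v):=\|\pi_{T^\perp}\dd\varphi(v)\|$. Since
$\|\dd\varphi(v)a\|\geq\|a\|$ for all $a\in\R^d$, the condition
$\theta_T(v)\leq1/2$ implies
\begin{equation}\label{eq:angle}
\|\pi_T\dd\varphi(v)a\|\geq\|a\|/2,\qquad\dim T=d,\qquad
\angle(T,\im\dd\varphi(v))\leq\theta_T(v).
\end{equation}
The last bound uses the identity $\angle(T,T')=\|\pi_{T^\perp}\pi_{T'}\|$ for
subspaces of equal dimension \cite[Theorem~2.5.1]{GVL}.

\begin{lemma}[Tilt against volume]\label{lem:tilt}
Let $h\leq1$, $z\in\R^D$ and $W:=\varphi^{-1}(\slab_T(z,h))$. Then
$\theta_T(v)\,|W|\leq C_dh^{d+1}$ for every $v\in W$.
\end{lemma}

\begin{proof}
Let $u\in W$. The slab has diameter at most $3h$, so $\|u-v\|\leq3h$.
By~\eqref{eq:taylor}, $\|\pi_{T^\perp}\dd\varphi(v)(u-v)\|\leq2h^2+9h^2$. If
$\theta_T(v)>0$, the coordinate of $u-v$ along a top singular direction of
$\pi_{T^\perp}\dd\varphi(v)$ is thus at most $11h^2/\theta_T(v)$ in absolute
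value. So $W$ lies in a box with one side $22h^2/\theta_T(v)$ and $d-1$ sides
$6h$.
\end{proof}

\subsection{Slabs and simplices}

Put $P_{\geq d}:=\sum_{k:\,d_k\geq d}\alpha_kP_k$. Call a slab
$S=\slab_T(z,h_d)$ with $\dim T\leq d$ \emph{heavy} if $nP_{\geq d}(S)>m/10$.

\begin{lemma}[Heavy slabs are tangent]\label{lem:heavy}
Let $n$ be large, $h=h_d$, and let $S=\slab_T(z,h)$ be heavy. Then
$\dim T=d=d_k$ for some $k$. For every $y\in z+T$ with $\|y-z\|\leq2h$, the pair
$(y,T)$ is $(C_d\Lambda h^2,C_d\Lambda h)$-close to a tangent pair of $M_k$.
\end{lemma}

\begin{proof}
The slab lies within $h^2$ of a flat disc of radius $h$ and dimension
$s=\dim T\leq d$. By Lemma~\ref{lem:tube}, a layer with $d_l>d$ gives it mass
$O(h^{2d_l-s})=o(m/n)$. So some layer has $d_k=d$ and $P_k(S)\geq m/(20n)$.
By~\eqref{eq:scale} and~\eqref{eq:mass}, some $\varphi\in\cA_k$ satisfies
$|\varphi^{-1}(S)\cap\frac12B|\geq c_dh^d/\Lambda$. Pick $v$ in this set.
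Lemma~\ref{lem:tilt} gives $\theta_T(v)\leq C_d\Lambda h$, so~\eqref{eq:angle}
applies for large $n$.

As $\|\pi_T(y-\varphi(v))\|\leq3h$, there is then $a\in\R^d$ with $\|a\|\leq6h$
and $\pi_T(\varphi(v)+\dd\varphi(v)a-y)=0$. For large $n$ we have $v+a\in B$.
Bounding the $T^\perp$-component and the remainder in~\eqref{eq:taylor}, and
using $\|\dd^2\varphi\|\leq2$, we get
\[
\|\varphi(v+a)-y\|\leq h^2+6h\,\theta_T(v)+36h^2,\qquad
\theta_T(v+a)\leq\theta_T(v)+12h .
\]
By~\eqref{eq:angle}, the tangent pair at $v+a$ is as required.
\end{proof}

Tile $\R^d$ by closed cubes of diameter $r_d:=h_d/(4d+4)$. A \emph{cell} is one
of these cubes that is contained in $B$.

\begin{lemma}[Simplices]\label{lem:simplex}
Let $n$ be large, $d=d_k$, $h=h_d$, $\varphi\in\cA_k$ and $v\in\frac12B$.
Suppose that $Y\subset\R^D$ meets $\varphi(Q)$ for every cell $Q$. Then there is
a $(d+1)$-tuple $\by$ of distinct points of $Y$ such that $\rad(\by)\leq h$, the
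slab $\slab(\by)$ contains $\varphi(Q)$ for some cell $Q$, and
\[
\dist(\varphi(v),\conv(\by))\leq h^2/4,\qquad
\angle(T(\by),\im\dd\varphi(v))\leq C_dh .
\]
\end{lemma}

\begin{proof}
Write $r=r_d$. Let $w_0,\dots,w_d$ be the vertices of a regular simplex with
center $v$ and inradius $2r$, so that $\|w_i-v\|=2dr$. For large $n$, each of
$v,w_0,\dots,w_d$ lies in a cell. Choose $u_i$ with $\|u_i-w_i\|\leq r$ and
$y_i:=\varphi(u_i)\in Y$. Then $\|u_i-v\|\leq(2d+1)r\leq h/2$. For every unit
vector $e$,
\[
\max_i\langle e,u_i-v\rangle\geq\max_i\langle e,w_i-v\rangle-r\geq r .
\]
Hence $\conv(u_0,\dots,u_d)$ contains $\ball(v,r)$.

Write any $u\in\ball(v,r)$ as a convex combination $\sum_it_iu_i$, and
apply~\eqref{eq:taylor} at the base point $u$. The linear terms cancel. Since
the mean minimizes the mean squared distance,
\[
\Big\|\varphi(u)-\sum_it_iy_i\Big\|\leq\sum_it_i\|u_i-u\|^2
\leq\sum_it_i\|u_i-v\|^2\leq h^2/4 .
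\]
Also $\|\varphi(u)-y_i\|\leq2(2d+2)r=h$ for all $i$, so $\rad(\by)\leq h$ and
$\|\varphi(u)-\bar\by\|\leq h$. This proves the distance bound, and shows that
$\varphi(\ball(v,r))\subset\slab(\by)$. The ball $\ball(v,r)$ contains the cell
of $v$ and has measure $c_dh^d$. Lemma~\ref{lem:tilt} therefore gives
$\theta_{T(\by)}(v)\leq C_dh$. By~\eqref{eq:angle}, the angle bound holds and
$\dim T(\by)=d$, so the $y_i$ are distinct.
\end{proof}

We now fix $\xi_d$ in~\eqref{eq:errors} as $1$ plus the larger of the constants
$C_d$ in Lemmas~\ref{lem:heavy} and~\ref{lem:simplex}.

\section{Concentration bounds}

Let $Z_d:=\bigcup_{j:\,d_j<d}M_j^{\lambda_j}$. This set is deterministic, and
will contain every point erased before step~$d$.

\begin{lemma}\label{lem:event}
For $n$ large, the event $\cE$ on which both statements below hold has
probability at least $1-n^{-q-1}$.
\begin{enumerate}[label=(\alph*)]
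\item For all $d\leq D-1$ and all $(d+1)$-tuples $\by$ of distinct sample
points, if $\slab(\by)$ contains at least $m$ points $X_i$ with $d_{L_i}\geq d$,
then it is heavy.
\item For all $k$, all $\varphi\in\cA_k$ and all cells $Q\subset\R^{d_k}$, the
set $\varphi(Q)\setminus Z_{d_k}$ contains at least $m$ sample points.
\end{enumerate}
\end{lemma}

\begin{proof}
A binomial variable $N$ satisfies $\E e^{tN}\leq\exp((e^t-1)\E N)$. Markov's
inequality with $t=2$ and $t=-1$ gives, for large $n$,
\begin{equation}\label{eq:tails}
\mathbb{P}(N\geq m-D)\leq e^{-m}\ \text{ if }\E N\leq m/10,\qquad
\mathbb{P}(N<m)\leq e^{-m}\ \text{ if }\E N\geq4m .
\end{equation}

(a) Fix $d+1\leq D$ indices and condition on the corresponding points $\by$.
The number of other indices $i$ with $X_i\in\slab(\by)$ and $d_{L_i}\geq d$ is
binomial, with mean at most $m/10$ unless the slab is heavy.
By~\eqref{eq:tails}, this tuple violates (a) with probability at most $e^{-m}$.

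(b) Fix $k,\varphi,Q$ and write $d=d_k$, $h=h_d$. By~\eqref{eq:mass},
\eqref{eq:parameters} and~\eqref{eq:conditions},
\[
n\alpha_kP_k(\varphi(Q))\geq n\alpha_{\min}a_{\min}(r_d/\sqrt d)^d
=12^dd^{-d/2}\alpha_{\min}\Upsilon\gamma\log n\geq12m .
\]
Let $j<k$, so that $\lambda_j\asymp(\log n/n)^{2/d_j}=o(h)$. For $f\in\cA_j$,
the set $A_f:=f^{-1}(\varphi(Q)^{\lambda_j})$ has diameter at most
$2r_d+2\lambda_j\leq h$. The sets $f(A_f)^{\lambda_j}$ cover
$\varphi(Q)\cap M_j^{\lambda_j}$, so Lemma~\ref{lem:tube} gives
\[
P_k(\varphi(Q)\cap M_j^{\lambda_j})=O(h^{d_j}\lambda_j^{d-d_j})=o(h^d)=o(m/n).
\]
Thus $nP(\varphi(Q)\setminus Z_d)\geq4m$ for large $n$. By~\eqref{eq:tails},
this triple violates (b) with probability at most $e^{-m}$.

There are $O(n^D)$ tuples of indices and $O(n)$ triples $(k,\varphi,Q)$. Since
$e^{-m}=n^{-\sigma\gamma}\leq n^{-D-q-2}$, a union bound finishes the proof.
\end{proof}

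\section{Algorithmic guarantees}

\begin{lemma}\label{lem:algo}
For $n$ large, on $\cE$, the following holds at every step $d$. If
$d\notin\{d_1,\dots,d_K\}$, then $\cU^{(d)}=\emptyset$. If $d=d_k$, then every
tangent pair of $\wh M^{(d)}$ is $(\lambda_k,\varepsilon_k)$-close to one of
$M_k$ and conversely, and
\begin{equation}\label{eq:labels}
\wt\cX^{(d)}\cap M_k\subset\wh\cX^{(d)}\subset M_k^{\lambda_k}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $d$. The conclusions at the earlier steps, if any, give
\begin{equation}\label{eq:invariant}
\cX_n\setminus Z_d\ \subset\ \wt\cX^{(d)}\ \subset\ \{X_i:d_{L_i}\geq d\}.
\end{equation}

Let $\by\in\cU^{(d)}$. By the second inclusion and Lemma~\ref{lem:event}(a),
$\slab(\by)$ is heavy. Every point of $\conv(\by)$ lies in $\bar\by+T(\by)$,
within $2h_d$ of $\bar\by$. So Lemma~\ref{lem:heavy} shows that $d=d_k$ for some
$k$, and that every tangent pair of $\wh M^{(d)}$ is
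$(\lambda_k-h_d^2,\varepsilon_k)$-close to one of $M_k$. In particular
$\wh\cX^{(d)}\subset M_k^{\lambda_k}$.

Conversely, let $d=d_k$, and write a tangent pair of $M_k$ as
$(\varphi(v),\im\dd\varphi(v))$ with $v\in\frac12B$. By the first inclusion and
Lemma~\ref{lem:event}(b), the image $\varphi(Q)$ of every cell contains at least
$m$ points of $\wt\cX^{(d)}$. So Lemma~\ref{lem:simplex} applies with
$Y=\wt\cX^{(d)}$, and the tuple it provides is accepted. The given pair is
therefore $(h_d^2/4,\varepsilon_k)$-close to a tangent pair of $\wh M^{(d)}$.
In particular $\wt\cX^{(d)}\cap M_k\subset\wh\cX^{(d)}$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:structure} and~\ref{thm:estimation}]
Work on $\cE$. By Lemma~\ref{lem:algo}, $\cU^{(d)}$ is nonempty exactly when
$d\in\{d_1,\dots,d_K\}$. By~\eqref{eq:labels}, $X_i$ is labeled at step
$d_{L_i}$ at the latest, and it can receive the label $d_k$ only if
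$X_i\in M_k^{\lambda_k}$. This is Theorem~\ref{thm:structure}. Every point of
$M_k$ or $\wh M_k$ is the base point of a tangent pair, so the matching of pairs
in Lemma~\ref{lem:algo} gives both bounds of Theorem~\ref{thm:estimation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
On $\cE$, the previous proof shows that
$X_i\in\wh\cX_{k,n}\triangle\cX_{k,n}$ implies the event
\[
G_i:=\{L_i=k,\ X_i\in Z_{d_k}\}\cup\{L_i>k,\ X_i\in M_k^{\lambda_k}\}.
\]
For large $n$ we have $\lambda_1\leq\dots\leq\lambda_K\leq1$.
Lemma~\ref{lem:tube}, applied with $R=1$ to each chart of $M_j$, gives
$P_l(M_j^{\lambda_j})\leq C_D\nu_{\max}^2a_{\max}\lambda_j^{d_l-d_j}$ for $j<l$.
Hence, with the conventions of the theorem,
\[
\mathbb{P}(G_i)\leq C_D\nu_{\max}^2a_{\max}
\big(\lambda_{k-1}^{d_k-d_{k-1}}+\lambda_k^{d_{k+1}-d_k}\big).
\]
The number $N'$ of indices other than $i$ drawn from layer $k$ is
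$\mathrm{Bin}(n-1,\alpha_k)$ and independent of $G_i$. It satisfies
$N_k\vee1\geq(1+N')/2$ and $\E[1/(1+N')]=(1-(1-\alpha_k)^n)/(n\alpha_k)$. Since
the loss never exceeds $n$,
\[
\E\bigg[\frac{\#(\wh\cX_{k,n}\triangle\cX_{k,n})}{N_k\vee1}\bigg]
\leq\sum_{i=1}^n\frac{2\,\mathbb{P}(G_i)}{n\alpha_k}+n\,\mathbb{P}(\cE^c)
\leq\frac{2\,\mathbb{P}(G_1)}{\alpha_{\min}}+n^{-q}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AB}
\textsc{E. Aamari and C. Berenfeld} (2024).
A theory of stratification learning. arXiv:2405.20066.

\bibitem{AL18}
\textsc{E. Aamari and C. Levrard} (2018).
Stability and minimax optimality of tangential Delaunay complexes for manifold
reconstruction. \emph{Discrete Comput. Geom.} \textbf{59}, 923--971.

\bibitem{AL19}
\textsc{E. Aamari and C. Levrard} (2019).
Nonasymptotic rates for manifold, tangent space and curvature estimation.
\emph{Ann. Statist.} \textbf{47}, 177--204.

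\bibitem{ADH}
\textsc{E. Arias-Castro, D. L. Donoho and X. Huo} (2006).
Adaptive multiscale detection of filamentary structures in a background of
uniform random points. \emph{Ann. Statist.} \textbf{34}, 326--349.

\bibitem{Breuning}
\textsc{P. Breuning} (2015).
Immersions with bounded second fundamental form.
\emph{J. Geom. Anal.} \textbf{25}, 1344--1386. arXiv:1201.4562.

\bibitem{Divol}
\textsc{V. Divol} (2021).
Minimax adaptive estimation in manifold inference.
\emph{Electron. J. Stat.} \textbf{15}, 5888--5932. arXiv:2001.04896.

\bibitem{FW}
\textsc{S. Floyd and M. Warmuth} (1995).
Sample compression, learnability, and the Vapnik--Chervonenkis dimension.
\emph{Mach. Learn.} \textbf{21}, 269--304.

\bibitem{GPVW}
\textsc{C. R. Genovese, M. Perone-Pacifico, I. Verdinelli and L. Wasserman}
(2012). Manifold estimation and singular deconvolution under Hausdorff loss.
\emph{Ann. Statist.} \textbf{40}, 941--963.

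\bibitem{GVL}
\textsc{G. H. Golub and C. F. Van Loan} (2013).
\emph{Matrix Computations}, 4th ed. Johns Hopkins University Press.

\bibitem{KZ}
\textsc{A. K. H. Kim and H. H. Zhou} (2015).
Tight minimax rates for manifold estimation under Hausdorff loss.
\emph{Electron. J. Stat.} \textbf{9}, 1562--1582.

\bibitem{Langer}
\textsc{J. Langer} (1985).
A compactness theorem for surfaces with $L_p$-bounded second fundamental form.
\emph{Math. Ann.} \textbf{270}, 223--234.

\bibitem{MTL}
\textsc{R. Martinez, R. Tang and L. Lin} (2026).
A deep generative approach to stratified learning. arXiv:2604.10650.

\bibitem{Waldron}
\textsc{S. Waldron} (1998).
The error in linear interpolation at the vertices of a simplex.
\emph{SIAM J. Numer. Anal.} \textbf{35}, 1191--1200.

\end{thebibliography}
\end{document}
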